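# A short proof of the Countable Telescope Conjecture for module categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Šaroch and Šťovíček proved that a hereditary cotorsion pair of modules whose right-hand class is closed under unions of well-ordered chains is of countable type, is complete, and has a definable right-hand class. We derive this from one elementary lemma on extending homomorphisms, proved by a diagonal argument. The proof needs no singular compactness, stationary sets, Hill Lemma or model theory. A short supplement recovers Šaroch's non-hereditary version. It also shows that generation by countably presented modules requires neither heredity nor closure under all direct limits.

## 1. Introduction

Modules are right modules over an arbitrary ring $R$, and "countable" includes finite. For a class $\mathcal C$ of modules, put $\mathcal C^\perp=\operatorname{Ker}\operatorname{Ext}^1_R(\mathcal C,-)$ and ${}^\perp\mathcal C=\operatorname{Ker}\operatorname{Ext}^1_R(-,\mathcal C)$. A *cotorsion pair* is a pair $(\mathcal A,\mathcal B)$ with $\mathcal A={}^\perp\mathcal B$ and $\mathcal B=\mathcal A^\perp$. The class $\mathcal A$ contains the projective modules. The class $\mathcal B$ contains the injective modules and is closed under products. The pair is

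- *generated* by $\mathcal S$ if $\mathcal B=\mathcal S^\perp$;
- *hereditary* if $\mathcal A$ is closed under kernels of epimorphisms or, equivalently, $\mathcal B$ is closed under cokernels of monomorphisms;
- *complete* if every module $M$ fits into exact sequences $0\to B\to A\to M\to0$ and $0\to M\to B'\to A'\to0$ with $A,A'\in\mathcal A$ and $B,B'\in\mathcal B$.

A module is *strongly countably presented* if it has a resolution by countably generated projective modules. A submodule $D\subseteq B$ is *pure* if every finite system of linear equations with constants in $D$ that is solvable in $B$ is solvable in $D$. A class is *definable* if it is closed under products, direct limits and pure submodules. A *filtration* of $M$ is a continuous ascending chain of submodules $(M_\alpha)_{\alpha\le\kappa}$ from $0$ to $M$. Its *factors* are the modules $M_{\alpha+1}/M_\alpha$.

The Countable Telescope Conjecture is the following theorem.

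**Theorem A** (Šaroch–Šťovíček [SS1, Theorem 3.5]). *Let $(\mathcal A,\mathcal B)$ be a hereditary cotorsion pair such that $\mathcal B$ is closed under unions of well-ordered chains. Then*

1. *the pair is generated by a set of strongly countably presented modules;*
2. *the pair is complete;*
3. *$\mathcal B$ is definable.*

### Previous proofs

The proof in [SS1] starts with a stationary set argument. For $M\in\mathcal A$ and each regular uncountable $\lambda$, it gives a dense system of $<\lambda$-presented submodules $N$ with $M/N\in\mathcal A$. A filtration of $M$ is assembled from these systems by induction on the size of a presentation, using Shelah's singular compactness theorem at singular cardinals. The Hill Lemma then gives strong countable presentability. Definability is proved with Mittag-Leffler inverse systems and coherent functors.

Šaroch [S, Theorem 6.1] removed heredity, assuming instead that $\mathcal B$ is closed under all direct limits. His proof, of which [P] is an exposition, keeps the dense systems and the induction. It adds strict stationarity and elementary cogenerators. The further generalizations in [SS2] rest on a new version of singular compactness. I know of no earlier proof of Theorem A that avoids this machinery.

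### What is new

The new ingredient is Lemma 1. Given a presentation of a module in $\mathcal A$, it attaches *finitely many* relations to each generator. This one assignment controls all extension problems with values in $\mathcal B$, at all generators simultaneously.

The dense systems of [SS1] depend on $\lambda$ and are only guaranteed to be closed under unions of chains of length $<\lambda$. This is why singular cardinals need separate treatment there. Lemma 1 gives a single family of submodules closed under arbitrary sums, so the size of the module plays no role. The same lemma also gives countable presentability and closure under pure submodules.

Sections 2 and 3 contain the whole proof of Theorem A. In Section 4 we obtain the following with little extra work.

**Theorem B.** *Let $(\mathcal A,\mathcal B)$ be any cotorsion pair such that $\mathcal B$ is closed under unions of well-ordered chains.*

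1. *Every module in $\mathcal A$ has a filtration whose factors are countably presented modules in $\mathcal A$. The pair is generated by a set of countably presented modules and is complete, and $\mathcal B$ is closed under pure submodules.*
2. *If $\mathcal B$ is closed under direct limits, then $\mathcal B$ is definable, and every countably generated module in $\mathcal A$ has a countably presented first syzygy.*

For $\mathcal B$ closed under direct limits, this is Šaroch's theorem. To my knowledge, part (1) is new in the stated generality.

### Quoted results and sources of ideas

Beyond basic module theory we use three textbook facts. All three are also used in [SS1], and none of them concerns countability.

- **(F1)** A class closed under unions of well-ordered chains is closed under directed unions. This follows by induction on the size of the index set from Iwamura's lemma: an infinite directed poset is the union of a continuous well-ordered chain of directed subposets of smaller cardinality [AR, 1.6 and 1.7].
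- **(F2)** (Eklof's lemma [ET, Lemma 1].) If $M$ has a filtration with all factors in ${}^\perp\{N\}$, then $\operatorname{Ext}^1_R(M,N)=0$.
- **(F3)** (Eklof–Trlifaj [ET]; see [GT, Theorem 3.2.1].) A cotorsion pair generated by a set is complete.

The idea of collecting counterexamples in a suitable submodule of a product comes from [SS1, Lemma 2.3]; see also [S, Lemma 4.2]. Our change is to index the counterexamples by all candidate assignments of relations to generators, rather than by the terms of a direct system. The use of closed sets in Proposition 2 goes back to Kaplansky [K] and Hill [H], and Cox [C] gives a related general criterion in terms of elementary submodels. Proposition 3(b) is a direct form of the Mittag-Leffler argument in [BH, Theorem 2.5] and [SS1, Proposition 2.7].

## 2. The uniform extension lemma

From now on, $(\mathcal A,\mathcal B)$ is a cotorsion pair with $\mathcal B$ closed under unions of well-ordered chains. Heredity is assumed only where stated. Recall that for a submodule $K$ of a free module $F$, we have $\operatorname{Ext}^1_R(F/K,N)=0$ if and only if every homomorphism $K\to N$ extends to $F$.

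**Lemma 1.** *Let $F$ be free with basis $X$, and let $K\subseteq F$ be a submodule with $F/K\in\mathcal A$. One can assign to each $x\in X$ a finite set $\sigma(x)\subseteq K$ so that the following holds. Whenever $C\subseteq B$ are modules in $\mathcal B$, every homomorphism $g\colon K\to B$ has an extension $h\colon F\to B$ such that, for all $x\in X$,*
$$
g(\sigma(x))\subseteq C\quad\Longrightarrow\quad h(x)\in C.
$$

Theorem A needs only the case $C=0$, which says that $h$ kills $x$ whenever $g$ kills $\sigma(x)$.

*Proof.* Let $\Sigma$ be the set of all functions from $X$ to the set of finite subsets of $K$. Suppose that no $\sigma\in\Sigma$ works. For each $\sigma$ choose a counterexample, consisting of modules $C_\sigma\subseteq B_\sigma$ in $\mathcal B$ and a map $g_\sigma\colon K\to B_\sigma$. For finite $T\subseteq K$, put
$$
P_T=\Big\{(b_\sigma)\in\prod_{\sigma\in\Sigma}B_\sigma\ :\ b_\sigma\in C_\sigma\text{ for every }\sigma\text{ with }g_\sigma(T)\subseteq C_\sigma\Big\}.
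$$
This is a product whose $\sigma$-th factor is $C_\sigma$ or $B_\sigma$, so $P_T\in\mathcal B$. If $T\subseteq T'$, then $P_T\subseteq P_{T'}$. Hence $P=\bigcup_TP_T$ belongs to $\mathcal B$ by (F1).

The map $(g_\sigma)_{\sigma\in\Sigma}$ sends each $k\in K$ into $P_{\{k\}}$, so it maps $K$ into $P$. Since $F/K\in\mathcal A$, it extends to a map $(h_\sigma)_{\sigma\in\Sigma}\colon F\to P$. For each $x\in X$, choose a finite set $\tau(x)\subseteq K$ such that
$$
(h_\sigma(x))_{\sigma\in\Sigma}\in P_{\tau(x)}.
$$
The function $\tau$ is itself an element of $\Sigma$, so we may look at the coordinate $\tau$. The map $h_\tau\colon F\to B_\tau$ extends $g_\tau$. By the definition of $P_{\tau(x)}$, we have $h_\tau(x)\in C_\tau$ whenever $g_\tau(\tau(x))\subseteq C_\tau$. This contradicts the choice of the counterexample for $\tau$. ∎

## 3. Proof of Theorem A

**Proposition 2.** *Every $M\in\mathcal A$ has a filtration $(M_\alpha)_{\alpha\le\kappa}$ with countably generated factors such that $M/M_\alpha\in\mathcal A$ for all $\alpha$.*

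*Proof.* Write $M=F/K$ with $F$ free on $X=\{x_\alpha:\alpha<\kappa\}$, and take $\sigma$ from Lemma 1. For $Y\subseteq X$, let $F_Y$ be the submodule of $F$ generated by $Y$. Call $Y$ *closed* if $\sigma(y)\subseteq F_Y$ for all $y\in Y$.

Any union of closed sets is closed. Each $x_\alpha$ lies in a countable closed set $Z_\alpha$: start with $x_\alpha$, adjoin the finitely many basis elements occurring in the members of $\sigma(x_\alpha)$, do the same for the new elements, and repeat $\omega$ times. For $\alpha\le\kappa$, put
$$
Y_\alpha=\bigcup_{\beta<\alpha}Z_\beta,\qquad M_\alpha=(K+F_{Y_\alpha})/K.
$$
The $M_\alpha$ form a filtration of $M$ with countably generated factors. It remains to show that $F/(K+F_Y)\in\mathcal A$ for every closed $Y$.

Let $u\colon K+F_Y\to B$ with $B\in\mathcal B$. We must extend $u$ to $F$. Since $F_Y$ is a direct summand of $F$, the map $u|_{F_Y}$ extends to $F$. After subtracting such an extension from $u$, we may assume that $u(F_Y)=0$.

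Apply Lemma 1 to $u|_K$, with $C=0$, to obtain $h\colon F\to B$. For $y\in Y$ we have $u(\sigma(y))\subseteq u(F_Y)=0$, so $h(y)=0$. Thus $h$ agrees with $u$ on both $K$ and $F_Y$. ∎

**Proposition 3.** *Let $F$ be free with a countable basis $X$, and let $F/K\in\mathcal A$. Then:*

*(a) $K$ is countably generated;*

*(b) $\operatorname{Ext}^1_R(F/K,D)=0$ for every pure submodule $D$ of a module $B\in\mathcal B$.*

*Proof.* Take $\sigma$ from Lemma 1, which we use with $C=0$. Write $X$ as the union of finite sets $\varnothing=X_0\subseteq X_1\subseteq\cdots$. Let $K_n$ be the submodule generated by the finite set $\bigcup_{x\in X_n}\sigma(x)$.

(a) Embed $K/\bigcup_nK_n$ in an injective module $E$. The resulting map $g\colon K\to E$ kills every $\sigma(x)$, so it has an extension to $F$ that kills all of $X$. Hence $g=0$, that is, $K=\bigcup_nK_n$.

(b) Let $g_0\colon K\to D$ be given. It vanishes on $K_0=0$. Suppose we have constructed $g_n\colon K\to D$ vanishing on $K_n$. Consider the following conditions on a homomorphism $h_n$ with domain $F$:
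$$
h_n|_{X_n}=0,\qquad h_n|_{K_{n+1}}=g_n|_{K_{n+1}}.
$$
Since $K_{n+1}$ is finitely generated, they amount to a finite system of linear equations in the unknowns $h_n(x)$, with constants in $D$. Lemma 1, applied to $g_n$ as a map into $B$, gives a solution in $B$. By purity there is a solution $h_n\colon F\to D$. The map $g_{n+1}=g_n-h_n|_K$ vanishes on $K_{n+1}$, and the recursion continues.

Each $x\in X$ is killed by all but finitely many $h_n$, so $h=\sum_nh_n$ is a well-defined homomorphism $F\to D$. For $k\in K=\bigcup_nK_n$ and all sufficiently large $n$,
$$
h(k)=\sum_{i<n}h_i(k)=g_0(k)-g_n(k)=g_0(k).
$$
So $h$ extends $g_0$. ∎

**Proof of Theorem A.** Assume that the pair is hereditary. Let $\mathcal S$ be a set of representatives of the isomorphism classes of countably generated modules in $\mathcal A$.

(1) In Proposition 2, the factor $M_{\alpha+1}/M_\alpha$ is the kernel of the epimorphism $M/M_\alpha\to M/M_{\alpha+1}$, so it lies in $\mathcal A$. Thus every module in $\mathcal A$ has a filtration with factors isomorphic to members of $\mathcal S$. By (F2), $\mathcal S^\perp=\mathcal A^\perp=\mathcal B$.

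Write a member of $\mathcal S$ as $F/K$ with $F$ free on a countable basis. Then $K$ is countably generated by Proposition 3(a), and $K\in\mathcal A$ by heredity. Repeating this with $K$, and so on, gives a resolution by countably generated free modules.

(2) This follows from (1) and (F3).

(3) Since $\mathcal B=\mathcal S^\perp$, Proposition 3(b) shows that $\mathcal B$ is closed under pure submodules. It is closed under products, and hence under direct sums, which are pure in products. The direct limit of a system $(B_i)$ in $\mathcal B$ is the quotient of $\bigoplus_iB_i$ by a pure submodule. It is therefore the cokernel of a monomorphism between modules in $\mathcal B$, and lies in $\mathcal B$ by heredity. ∎

## 4. Dropping heredity

This section is not needed for Theorem A. Note that Lemma 1 and Propositions 2 and 3 did not use heredity.

**Proof of Theorem B.** (1) Keep the notation of the proof of Proposition 2. We first show that $M_\alpha\in\mathcal A$. Put $Y=Y_\alpha$, so that $M_\alpha\cong F_Y/(K\cap F_Y)$.

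Let $u\colon K\cap F_Y\to C$ with $C\in\mathcal B$. Embed $C$ in an injective module $B$, extend $u$ to $g\colon K\to B$, and take $h\colon F\to B$ from Lemma 1 for the pair $C\subseteq B$. For $y\in Y$ we have $\sigma(y)\subseteq K\cap F_Y$. Hence $g(\sigma(y))\subseteq C$, and so $h(y)\in C$. Thus $h$ restricts to a map $F_Y\to C$ extending $u$, and $M_\alpha\in\mathcal A$.

Now, for any $C\in\mathcal B$, consider the exact sequence
$$
\operatorname{Hom}_R(M_{\alpha+1},C)\to\operatorname{Hom}_R(M_\alpha,C)\to\operatorname{Ext}^1_R(M_{\alpha+1}/M_\alpha,C)\to\operatorname{Ext}^1_R(M_{\alpha+1},C)=0.
$$
The first map is onto: since $M/M_\alpha\in\mathcal A$, every map $M_\alpha\to C$ even extends to $M$. Hence $M_{\alpha+1}/M_\alpha\in\mathcal A$. This factor is countably generated, so it is countably presented by Proposition 3(a). The remaining assertions follow from (F2), (F3) and Proposition 3(b), as before.

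(2) Definability follows from (1). Let $F/K\in\mathcal A$ with $F$ free on a countable basis. By Proposition 3(a), there are a free module $G$ with basis $e_0,e_1,\dots$ and a map $d\colon G\to F$ with image $K$. We must show that $L=\operatorname{Ker}d$ is countably generated.

For each finite $T\subseteq L$, choose a map $q_T\colon G\to E_T$ into an injective module whose kernel is the submodule $\langle T\rangle$ generated by $T$. Put
$$
q=(q_T)_T\colon G\to\prod_TE_T,\qquad Q=\varinjlim_S\prod_{T\supseteq S}E_T.
$$
Here $S$ runs over the finite subsets of $L$, and the transition maps are the projections. By hypothesis, $Q\in\mathcal B$. The canonical map $\pi\colon\prod_TE_T\to Q$ is onto. It kills a family exactly when, for some $S$, all coordinates $T\supseteq S$ of that family vanish.

In particular $\pi q$ kills $L$, so it induces a map $K\to Q$. Extend this map to $F$ and lift it through $\pi$. We obtain $h=(h_T)_T\colon F\to\prod_TE_T$ with $\pi(q-hd)=0$. So for each $n$ there is a finite $T_n\subseteq L$ such that $q_{T_n}$ and $h_{T_n}d$ agree on $e_0,\dots,e_n$.

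Any $l\in L$ lies in $\langle e_0,\dots,e_n\rangle$ for some $n$. Then $q_{T_n}(l)=h_{T_n}d(l)=0$, that is, $l\in\langle T_n\rangle$. Hence the countable set $\bigcup_nT_n$ generates $L$. ∎

**Remark.** The hypothesis of Theorem B(1) is strictly weaker than those of [SS1, Theorem 3.5] and [S, Theorem 6.1], and it does not imply definability. Consider the cotorsion pair generated by the finitely presented modules. Its right-hand class, the FP-injective modules, is closed under directed unions, because a map from a finitely generated module into a directed union lands in one of its terms. This class is closed under direct limits only when $R$ is right coherent [St]. For any other ring, the pair is not hereditary either, by Theorem A(3).
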